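\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\Kt{\operatorname{K}^0}
\newcommand\Kc{\operatorname{K}^0_{\mathrm c}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Id{\operatorname{Id}}
\newcommand\diag{\operatorname{diag}}
\newcommand\UU{\operatorname{U}}
\newcommand\OO{\operatorname{O}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\even{\mathrm{even}}
\newcommand\odd{\mathrm{odd}}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Projective families and change of base]
{The index of projective families of elliptic operators: a proof by change of base}
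\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mathai, Melrose and Singer that the
analytic and topological indices of a projective elliptic family, with
decomposable Dixmier-Douady class, agree in twisted K-theory. The Euclidean
space in which the fibres are embedded is used only as a space of parameters,
so the fibre never changes. A rotation then reduces the theorem to the
computation of one index, that of the Thom class of the diagonal, and this is
done by comparison with the harmonic oscillator. No other index theorem is
assumed.
\end{abstract}

\maketitle

\section*{Introduction}

A projective family of operators on the fibres of $\phi:Y\longrightarrow X$ is
an ordinary family over each small open set of $X$, but the bundles on which
these local families act agree only up to line bundles from the base. If the
family is elliptic, its index lies in a twisted K-group $\Kt(X;\cA)$. Mathai,
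Melrose and Singer \cite{mms2} construct such families from the following data.
\begin{itemize}
\item A fibre bundle $\phi:Y\longrightarrow X$ of compact manifolds.
\item A smooth map $u:X\longrightarrow\UU(1)$, with class
$\alpha\in\operatorname{H}^1(X;\bbZ)$.
\item A Hermitian line bundle $L$ over $X$, with Chern class $\beta$.
\item A unitary trivialization $\gamma$ of $\phi^*L$.
\end{itemize}
The resulting Azumaya bundle $\cA$ has Dixmier-Douady class $\alpha\cup\beta$.
Their main theorem states that a projective elliptic family $P$, with symbol
class $p\in\Kc(T(Y/X))$, satisfies
\begin{equation}\label{main}
\ind_a(P)=\ind_t(p)\quad\text{in }\Kt(X;\cA).
\end{equation}

The proof in \cite{mms2}, like that of the torsion case in \cite{mms1}, follows
the plan of Atiyah and Singer \cite{AS1,AS4}. The fibres are embedded in
$\bbR^N$, and the index is shown to be unchanged on passing to the larger
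fibre. This calls for a product formula for iterated fibrations. It is obtained
in \cite{mms2} by introducing even and odd semiclassical indices, identifying
the even one with $\ind_a$, and using a calculus with two semiclassical
parameters. Mathai and Melrose \cite{MM} have since treated general bundle
gerbes on finite-dimensional fibrations. Carrillo Rouse and Wang \cite{CW}
prove a twisted index theorem for foliations by means of deformation groupoids;
see \cite{CK} for a recent form of that method. They define the analytic index
by the tangent groupoid and use the fact that, on a vector bundle, it inverts
the twisted Thom isomorphism. To reach \eqref{main} that index must also be
compared with the pseudodifferential one. For Dirac operators, Benameur and
Gorokhovsky \cite{BG} prove the cohomological formula with superconnections.

Here we keep the fibre and enlarge the base. Any map $B\longrightarrow X$ gives
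a pulled-back fibration, with its own analytic index $\ind_B$. For $B=Y$ this
fibration has the diagonal as a section, and the Thom class of the diagonal is
a symbol class $\Delta$. Let $b$ be the Bott class of $\bbC^N$, let
$\iota:U\longrightarrow X\times\bbC^N$ be a tubular neighbourhood of $T(Y/X)$,
and let $k\in\Kc(U)$ be the image of $p$ under the Thom map. We prove that
\begin{equation}\label{two}
b\cdot p=\iota_!(k\cdot\Delta),\qquad \ind_Y(\Delta)=\one,
\end{equation}
where $\one$ corresponds to the trivial line bundle under the trivialization of
$\phi^*\cA$. The first identity is topological and comes from a rotation of
$\bbR^3$. The second concerns one explicit operator, which does not depend on
$P$. Both $b$ and $k$ are classes on parameter spaces, so they factor out of
the index for elementary reasons. Taking the index of the first identity
therefore gives $b\cdot\ind_a(P)=\iota_!(k\cdot\one)$, which is the equation
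defining $\ind_t(p)$.

Thus no product formula for iterated fibrations, semiclassical calculus,
deformation groupoid, Kasparov product or odd K-theory is needed. Nor do we use
the untwisted index theorem or the bijectivity of the Thom map. We take for
granted the basic calculus of classical pseudodifferential operators with
parameters \cite{Ho}, the spectrum of the harmonic oscillator, and the formal
properties of K-theory \cite{Bl}. The latter include Bott periodicity, which
is already needed to define $\ind_t$.

The ingredients have precedents, although we have not found this proof in the
literature. Combining linearity over a parameter space, one index computation
and a rotation is Atiyah's method for Bott periodicity \cite{At}. Euclidean
space serves as a space of parameters in the topological index of Connes and
Skandalis \cite{CS}. The identities \eqref{two} are elementary counterparts of
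the relations behind Poincar\'e duality in bivariant K-theory \cite{CS,Ka,EM},
twisted versions of which appear in \cite{EEK,Tu}. Nori's proof of the
Riemann-Roch theorem \cite{No} also passes through the diagonal.
Lemma~\ref{model} below is a form of the normalization axiom of \cite{AS1}. The
harmonic oscillator is used for this purpose in \cite[Chapter~XIX]{Ho} and
\cite{Hi}, and our comparison with it is modelled on the positivity criteria of
\cite{CS,Ku}.

Sections \ref{families}--\ref{topological} contain the definitions and the
behaviour of the analytic index under change of base. The two identities in
\eqref{two} are proved in \S\ref{diagonal} and \S\ref{oscillator}, and the
theorem is deduced in \S\ref{theorem}.

\section{Projective families}\label{families}

Let $n$ be the fibre dimension of $\phi$ and set $Y^{[2]}=Y\times_XY$. The
trivialization $\gamma$ assigns a unit vector in $L_x$ to each $z\in Y_x$. Let
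$s(z,z')\in\UU(1)$ be the ratio of the vectors assigned to $z$ and $z'$. The
\emph{primitive line bundle} $J$ over $Y^{[2]}$ has fibres
\[
J_{(z,z')}=\bigl(\{t\in\bbR;\ e^{2\pi it}=u(x)\}\times\bbC\bigr)\big/\sim,
\qquad (t+1,w)\sim(t,s(z,z')w).
\]
Since $s(z,z')s(z',z'')=s(z,z'')$, the rule $[t,w]\otimes[t,w']\longmapsto[t,ww']$
defines an associative unitary product
\begin{equation}\label{primitive}
J_{(z,z')}\otimes J_{(z',z'')}\overset{\simeq}\longrightarrow J_{(z,z'')}.
\end{equation}
This is the only property of $J$ that will be used. It implies that $J$ is
canonically trivial over the diagonal.

Let $\bbE=(E_+,E_-)$ be a pair of vector bundles over $Y$. A \emph{projective
family} $P\in\Psi^m(Y/X;\cA\otimes\bbE)$ is a classical fibrewise
pseudodifferential kernel of order $m$, from $E_+$ to $E_-$, with additional
coefficients in $J$. Kernels are composed using \eqref{primitive}. The Azumaya
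bundle $\cA$ is the fibrewise $C^*$-completion of the scalar kernels of order
$-\infty$.

A local section $\tau$ of $\phi$ defines a line bundle $K_\tau$ with fibre
$J_{(z,\tau(\phi(z)))}$ at $z$, and \eqref{primitive} identifies $J$ with
$K_\tau\boxtimes K_\tau^{-1}$. Over the domain of $\tau$ a projective family is
therefore the same thing as an ordinary family from $K_\tau\otimes E_+$ to
$K_\tau\otimes E_-$. Its principal symbol takes values in $\hom(E_+,E_-)$ and
is independent of $\tau$. A partition of unity on $X$ now shows that every
symbol is that of a projective family, and that elliptic families have
parametrices modulo order $-\infty$.

Write $T=T(Y/X)$, and identify it with its dual by a metric. If $B$ is a
manifold over $X$, that is, one equipped with a smooth map to $X$, set
\[
Y_B=B\times_XY,\qquad T_B=B\times_XT.
\]
All of the above applies to $Y_B\longrightarrow B$ with the pull-back of $J$.
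We denote by $\Kc(B;\cA)$ the $\operatorname{K}_0$ group of the $C^*$-algebra
of sections, vanishing at infinity, of the pull-back of $\cA$ to $B$. For an
open embedding $\iota:B\longrightarrow B'$ over $X$ we write $\iota_!$ for
extension by zero, both on $\Kc(B;\cA)$ and on $\Kc(T_B)$. Given a map
$W\longrightarrow B$ and $k\in\Kc(W)$, the exterior product with $k$ followed
by restriction to the fibre product over $B$ gives maps
\[
k\cdot{}:\Kc(T_B)\longrightarrow\Kc(T_W),\qquad
k\cdot{}:\Kc(B;\cA)\longrightarrow\Kc(W;\cA).
\]
These products are compatible with extension by zero in either factor.

For $B=Y$ we write the points of $Y_Y=Y^{[2]}$ as $(y;z)$, with $y$ the base
point. The diagonal is a global section, and the associated line bundle is
\begin{equation}\label{K}
K_{(y;z)}=J_{(z,y)}.
\end{equation}
So $\phi^*\cA$ is the bundle of compact operators on the Hilbert bundle
$L^2(Y_Y/Y;K)$. This is the trivialization used in \cite{mms2}. The resulting
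Morita isomorphism $\Kt(Y;\cA)\simeq\Kt(Y)$ sends a family of finite rank
projections to its range. Let $\one\in\Kt(Y;\cA)$ correspond to the trivial
line bundle. For a manifold $W$ over $Y$, the pulled-back isomorphism
$\Kc(W)\simeq\Kc(W;\cA)$ is then $k\longmapsto k\cdot\one$.

\section{Analytic index}\label{analytic}

Let $P$ be an elliptic projective family over $B$, let $Q$ be a parametrix, and
set $S_0=1-QP$ and $S_1=1-PQ$. If $B$ is not compact we require that, outside a
compact subset of $B$, the bundles $E_\pm$ be trivial, $P$ be a bundle
isomorphism and $Q$ be its inverse. The idempotents
\begin{equation}\label{idempotent}
e=\begin{pmatrix}S_0^2&S_0(1+S_0)Q\\ S_1P&1-S_1^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\end{equation}
differ by a compactly supported smoothing family. After $E_+\oplus E_-$ is
embedded in a trivial bundle they define the \emph{analytic index}\footnote{Our
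signs are those of \cite{AS1}, so the index is kernel minus cokernel. The
idempotents displayed in \cite[\S5]{mms2} are conjugate to $1-e$ and $1-e_0$,
and their difference has to be taken in the order which gives this sign.}
\[
\ind_a(P)=[e]-[e_0]\in\Kc(B;\cA).
\]

Over $X$ it is enough to consider order zero. Indeed, patching positive
invertible local families gives an invertible projective family $A$ on $E_+$
with symbol $|\xi|^{-m}$. Replacing $(P,Q)$ by $(PA,A^{-1}Q)$ preserves the
symbol class. It conjugates the pair $(e,e_0)$ by $\diag(A,1)$, so it also
preserves the index.

We use the standard description of $\Kc(T_B)$ by symbols \cite[\S2]{AS1}. Its
elements are represented by triples $(E_+,E_-,\sigma)$, where $E_\pm$ are
bundles over $Y_B$ and $\sigma$ is an isomorphism of their lifts to the sphere
bundle of $T_B$. Outside a compact subset of $B$ the bundles are trivial and
$\sigma$ is lifted from $Y_B$. The relations are isomorphism, homotopy, and the
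addition of triples $(E,E,\Id)$. Each triple is the symbol of a family $P$ of
order zero as above. The index is additive and vanishes on bundle isomorphisms.
Any two choices of $(P,Q)$ with homotopic symbols are the ends of a family over
$B\times[0,1]$, and so have the same index. Hence $\ind_a$ defines a
homomorphism
\[
\ind_B:\Kc(T_B)\longrightarrow\Kc(B;\cA).
\]

\begin{lemma}\label{base}
\textup{(i)} If $\iota:B\longrightarrow B'$ is an open embedding over $X$ then
$\ind_{B'}\circ\iota_!=\iota_!\circ\ind_B$.

\textup{(ii)} If $B$ is a compact manifold over $X$ and $W$ is a real vector
bundle over $B$ then
\begin{equation}\label{linear}
\ind_W(k\cdot a)=k\cdot\ind_B(a),\qquad k\in\Kc(W),\ a\in\Kc(T_B).
\end{equation}
\end{lemma}

\begin{proof}
For (i), trivialize $E_\pm$ outside a compact set in such a way that $P=Q=\Id$
there, and extend $P$ and $Q$ by the identity. This extends both the symbol
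class and $e-e_0$ by zero.

For (ii), first replace $W$ by the sphere bundle $\overline W$ obtained by
adding a point at infinity to each fibre. As $\overline W$ is compact, we may
suppose that $k$ is the class of a vector bundle $F$. Choose $P$ with symbol
class $a$ and pull it back to $\overline W$. Since $F$ comes from the base,
$\Id_F\otimes P$ is again a projective family. Its symbol class is $k\cdot a$
and its idempotent is $\Id_F\otimes e$. This proves \eqref{linear} for
$\overline W$.

By (i), the two sides of \eqref{linear} for $W$ therefore have the same image
in $\Kt(\overline W;\cA)$. Restriction of sections of $\cA$ to
$\overline W\setminus W\simeq B$ is split by pull-back from $B$. So
$\Kc(W;\cA)\longrightarrow\Kt(\overline W;\cA)$ is injective, by split
exactness.
\end{proof}

\section{The topological index}\label{topological}

For a vector $\zeta$ in a Hermitian space, let
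$c(\zeta)=\zeta\wedge{}+(\zeta\wedge{})^*$ act on the exterior algebra. It is
odd, self-adjoint and real-linear in $\zeta$, and
\begin{equation}\label{clifford}
c(\zeta)c(\zeta')+c(\zeta')c(\zeta)=2\re\langle\zeta,\zeta'\rangle.
\end{equation}
The Thom class $\lambda_E\in\Kc(E)$ of a Hermitian bundle $E$ over $Y$ is
represented by $c(\zeta):\Lambda^{\even}E\longrightarrow\Lambda^{\odd}E$. Since
the exterior algebra of a sum is the tensor product of the exterior algebras,
$\lambda_{E\oplus F}=\lambda_E\lambda_F$. The same formula defines the Bott
class $b\in\Kc(\bbC^N)$. Bott periodicity for the $C^*$-algebra of sections of
$\cA$ states that
\begin{equation}\label{bott}
b\cdot{}:\Kt(X;\cA)\longrightarrow\Kc(X\times\bbC^N;\cA)
\quad\text{is an isomorphism.}
\end{equation}

Choose an embedding $Y\subset X\times\bbR^N$ over $X$ and give the fibres the
induced metric. In sums, a point of $Y$ stands for its component in $\bbR^N$.
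Let $\cN=T^\perp\otimes\bbC$ be the complexified normal bundle and
$T_{\bbC}=T\otimes\bbC$, so that
\begin{equation}\label{sum}
T_{\bbC}\oplus\cN=Y\times\bbC^N.
\end{equation}
The fibrewise differential embeds $T$ in $X\times\bbC^N$ by
$(y,\eta)\longmapsto(\phi(y),y+i\eta)$. The total space of its normal bundle is
\[
U=T\oplus\cN,
\]
which is a real vector bundle over $Y$. A tubular neighbourhood is an open
embedding $\iota:U\longrightarrow X\times\bbC^N$ over $X$, and it satisfies
\begin{equation}\label{iota}
\iota(y;\eta,\nu)=(\phi(y),w),\qquad w=y+i\eta+\nu+O_2.
\end{equation}
Here and below $O_2$ denotes a smooth term vanishing to second order on the
zero section over $Y$. For example, let
$h(v)=v/\sqrt{1+|v|^2/\epsilon^2}$, which compresses a Euclidean space onto its
open $\epsilon$-ball. For small $\epsilon$ one may take
$w=y+h(\re\nu)+i(\eta+\im\nu)$.

The topological index of \cite[\S6]{mms2} is the composite of the Thom map
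$p\longmapsto p\lambda_{\cN}\in\Kc(U)$, the trivialization of $\cA$ over $U$,
extension by zero, and the inverse of \eqref{bott}. That is, it is defined by
\begin{equation}\label{indt}
b\cdot\ind_t(p)=\iota_!\bigl((p\lambda_{\cN})\cdot\one\bigr),\qquad p\in\Kc(T).
\end{equation}

\section{The diagonal class}\label{diagonal}

For small $\epsilon$ the fibrewise exponential map gives an open embedding
\begin{equation}\label{exp}
T\longrightarrow Y_Y,\qquad(y,v)\longmapsto(y;\exp_yh(v)),
\end{equation}
onto a neighbourhood of the diagonal. The fibrewise cotangent bundle of
$T\longrightarrow Y$ is $T_{\bbC}$, with $v+i\xi$ standing for the covector
$\xi$ at the point $v$. So \eqref{exp} lifts to an open embedding
$\kappa:T_{\bbC}\longrightarrow T_Y$. The differential of $\exp_y\circ h$ at
the origin is the identity, and hence, in $\bbR^N$,
\begin{equation}\label{kappa}
\kappa(y;v+i\xi)=(y;z,\zeta),\qquad z=y+v+O_2,\quad\zeta=\xi+O_2.
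\end{equation}
The \emph{diagonal class} is
\[
\Delta=\kappa_!\lambda_{T_{\bbC}}\in\Kc(T_Y).
\]

\begin{proposition}\label{rotation}
For every $p\in\Kc(T)$,
\begin{equation}\label{symbols}
b\cdot p=\iota_!\bigl((p\lambda_{\cN})\cdot\Delta\bigr)
\quad\text{in }\Kc(T_{X\times\bbC^N})=\Kc(T\times\bbC^N).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{sum}, $T\times\bbC^N$ is the total space of the vector bundle
$W=T\oplus T_{\bbC}\oplus\cN$ over $Y$. Its points are
$(y,\eta;v+i\xi+\nu)$, with $\eta,v,\xi\in T_y$ and $\nu\in\cN_y$. The left
side of \eqref{symbols} is $p\lambda_{T_{\bbC}}\lambda_{\cN}\in\Kc(W)$. The
right side is the extension by zero of this same class along the open embedding
\[
F:W=U\times_YT_{\bbC}\xrightarrow{\ \Id\times\kappa\ }
U\times_YT_Y=U\times_XT\xrightarrow{\ \iota\times\Id\ }T\times\bbC^N=W.
\]
A smooth path of open embeddings of $W$ defines an open embedding of
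$[0,1]\times W$ into itself, so by homotopy invariance its two ends induce the
same extension map. It is therefore enough to join $F$ to the identity by such
paths.

We have $F(y,\eta;v+i\xi+\nu)=(z,\zeta;w)$, with $w$, $z$ and $\zeta$ as in
\eqref{iota} and \eqref{kappa}. Composing with the diffeomorphisms
$(z,\zeta;w)\longmapsto(z,\zeta;w-tz)$, $0\le t\le1$, joins $F$ to
\[
G(y,\eta;v+i\xi+\nu)=\bigl(\exp_yh(v),\ \xi+O_2;\ -v+i\eta+\nu+O_2\bigr).
\]
Let $\delta_t$ be multiplication by $t$ on the fibres of $W$. By Taylor's
theorem the open embeddings $G_t=\delta_t^{-1}G\delta_t$, $0<t\le1$, extend
smoothly to $t=0$, with
\[
G_0(y,\eta;v+i\xi+\nu)=(y,\xi;-v+i\eta+\nu).
\]
This bundle automorphism fixes $\cN$ and acts on $T\otimes\bbR^3$ by the
constant matrix
\[
(\eta,v,\xi)\longmapsto(\xi,-v,\eta).
\]
The matrix lies in $\operatorname{SO}(3)$, which is connected, so $G_0$ is
joined to the identity through bundle automorphisms.
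\end{proof}

\section{The index of the diagonal class}\label{oscillator}

We first quantize the Bott class of $T^*\bbR^n$ by an operator which is a
bundle map outside the unit ball. Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
fix a smooth real radial function $\chi$ on $\bbR^n$, supported in $|v|<1$,
with $\chi(0)=1$. On $L^2(\bbR^n;\Lambda\bbC^n)$ let $\eth=d+d^*$ and $M$ be
the Fourier multipliers $c(i\xi)$ and $c(i\xi)/\langle\xi\rangle$, and set
\begin{equation}\label{R}
R=\frac{c(v)}{\langle v\rangle}+\chi M\chi.
\end{equation}
This operator is bounded, self-adjoint, odd and $\OO(n)$-invariant. Let $R_+$
be its part from even to odd forms and $R_-=R_+^*$.

\begin{lemma}\label{model}
The operator $R$ is Fredholm, its null space consists of smooth forms supported
in $|v|<1$, and $\ker R_+\simeq\ker R_-\oplus\bbC$ as representations of
$\OO(n)$, the action on $\bbC$ being trivial.
\end{lemma}

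\begin{proof}
Let $\cD$ be the space of $\psi\in L^2$ such that all $v_j\psi$ and
$\partial_j\psi$ lie in $L^2$. It is compactly embedded in $L^2$, contains the
Schwartz forms as a dense subspace, and is preserved by $R$. The principal
symbol of $R$ is $c(v/\langle v\rangle+i\chi^2\xi/|\xi|)$, so by
\eqref{clifford}
\[
R^2=f+A,\qquad f=|v|^2/\langle v\rangle^2+\chi^4,
\]
where $A$ has order $-1$ and compactly supported kernel. Thus $A$ maps $L^2$
continuously into $\cD$, while $f$ has a positive lower bound and bounded
gradient. It follows that $R$ is Fredholm and, since
$\psi=f^{-1}(R^2\psi-A\psi)$, that
\begin{equation}\label{regular}
\psi\in L^2,\ R\psi\in\cD\ \Longrightarrow\ \psi\in\cD.
\end{equation}
Null vectors of $R$ are smooth by ellipticity. They vanish off the support of
$\chi$, where $R$ is an invertible bundle map.

We compare $R$ with $H=c(v)+\eth$. On $q$-forms $H^2$ is the harmonic
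oscillator $\sum_j(v_j^2-\partial_j^2)-n+2q$. Expansion in Hermite functions
shows that $H$ is self-adjoint on $\cD$, with null space spanned by the
invariant $0$-form $g=e^{-|v|^2/2}$. Let $\Pi$ be the orthogonal projection
onto $\bbC g$. Let $\Gamma:L^2\longrightarrow\cD$ vanish on $g$ and be the
inverse of $H$ on $g^\perp$.

Using braces for anticommutators, we have on Schwartz forms
\begin{align*}
\{H,R\}={}&\frac{2|v|^2}{\langle v\rangle}+2\chi\,\eth M\chi\\
&+\Bigl\{\eth,\frac{c(v)}{\langle v\rangle}\Bigr\}+\{c(v),\chi M\chi\}
+[\eth,\chi]M\chi-\chi M[\eth,\chi].
\end{align*}
The first line is non-negative, since $\eth M$ is the multiplier
$|\xi|^2/\langle\xi\rangle$. The second line is bounded on $L^2$. Indeed
$c(i\xi)$ anticommutes with $c(v)$, so its first term is multiplication by a
matrix linear in the first derivatives of $v/\langle v\rangle$; the other terms
are bounded because $\chi$ has compact support. Hence, by density, there is a
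constant $C$ with
\begin{equation}\label{positive}
\re\langle H\psi,R\psi\rangle\ge-C\|\psi\|^2,\qquad\psi\in\cD.
\end{equation}

Now consider
\[
R'=(1-\Pi)R(1-\Pi)+(C+1)\Gamma.
\]
This is an odd, self-adjoint, invariant, compact perturbation of $R$, and
$R'g=0$. Suppose that $R'\psi=0$ with $\psi\perp g$. Then
$R\psi=\Pi R\psi-(C+1)\Gamma\psi$ lies in $\cD$, so $\psi\in\cD$ by
\eqref{regular}. As $H\psi\perp g$, \eqref{positive} gives
\[
0=\re\langle H\psi,R'\psi\rangle
=\re\langle H\psi,R\psi\rangle+(C+1)\|\psi\|^2\ge\|\psi\|^2.
\]
Thus $\ker R'_+=\bbC g$ and $\ker R'_-=0$. On each isotypic subspace for
$\OO(n)$, the operators $R_+$ and $R'_+$ differ by a compact operator and so
have the same index. This is the last assertion of the lemma.
\end{proof}

\begin{proposition}\label{normalization}
The diagonal class has index $\ind_Y(\Delta)=\one$ in $\Kt(Y;\cA)$.
\end{proposition}

\begin{proof}
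Regard $T$ as an open subset of $Y_Y$ by \eqref{exp}. Being $\OO(n)$-invariant,
each term of \eqref{R} defines a smooth family of operators on the Euclidean
spaces $T_y$. We extend these terms to the compact fibres.

Let $E_-$ be the bundle over $Y_Y$ with fibre $\Lambda^{\odd}(T_{\bbC})_y$ at
$(y;z)$. Let $E_+$ equal $\Lambda^{\even}(T_{\bbC})_y$ over $T$ and equal $E_-$
off the diagonal, the two being glued over $\{v\ne0\}\subset T$ by
$c(v)/\langle v\rangle$. Then $c(v)/\langle v\rangle$ extends to a global
bundle map $\mu:E_+\longrightarrow E_-$ which is invertible off the diagonal.
The line bundle $K$ of \eqref{K} is trivial on the diagonal, hence on $T$, and
we fix a unitary trivialization there. Extending the kernel of $\chi M\chi$ by
zero, we obtain an ordinary family
\[
P_\Delta=\Id_K\otimes\mu+\chi M\chi
\]
from $K\otimes E_+$ to $K\otimes E_-$. By \S\ref{families} this is a projective
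family over $Y$ from $E_+$ to $E_-$.

Its principal symbol is $c(v/\langle v\rangle+i\chi^2\xi/|\xi|)$ on
$\kappa(T_{\bbC})$ and $\mu$ elsewhere, so it is elliptic. To represent the
symbol class by a bundle map over all of $T_Y$, replace $|\xi|$ by
$\max(1,|\xi|)$. The result is invertible except where $v=\xi=0$, so its class
is the extension by zero of its restriction to $T_{\bbC}$. There the linear
homotopy to $c(v+i\xi)$ remains invertible away from $v=\xi=0$, because
$\chi(0)=1$. The symbol class of $P_\Delta$ is therefore $\Delta$.

Choose fibre densities and metrics which are the Euclidean ones on $|v|\le1$.
Null vectors of $P_\Delta$ and of $P_\Delta^*$ vanish off the support of
$\chi$, where $\mu$ is invertible. On sections with that support the two
operators are $R_+$ and $R_-$. Their null spaces thus form the smooth vector
bundles $V_\pm$ over $Y$ associated to the orthonormal frame bundle of $T$ and
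the representations $\ker R_\pm$. In \eqref{idempotent} take $Q$ to be the
generalized inverse of $P_\Delta$. Then $S_0$ and $S_1$ are the orthogonal
projections onto $V_+$ and $V_-$, and $e=\diag(S_0,1-S_1)$. Under the Morita
isomorphism the index becomes $[V_+]-[V_-]$, which is the class of the trivial
line bundle by Lemma~\ref{model}.
\end{proof}

\section{The index theorem}\label{theorem}

\begin{theorem}[Mathai, Melrose and Singer]
Let $\phi:Y\longrightarrow X$, $u$, $L$ and $\gamma$ be as in the Introduction,
with associated Azumaya bundle $\cA$. If $P\in\Psi^m(Y/X;\cA\otimes\bbE)$ is an
elliptic projective family, of any order, and $p\in\Kc(T(Y/X))$ is its symbol
class, then
\[
\ind_a(P)=\ind_t(p)\quad\text{in }\Kt(X;\cA).
\]
\end{theorem}

\begin{proof}
By \S\ref{analytic}, $\ind_a(P)=\ind_X(p)$. Set $k=p\lambda_{\cN}\in\Kc(U)$.
Since $X\times\bbC^N$ and $U$ are vector bundles over the compact manifolds $X$
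and $Y$,
\begin{align*}
b\cdot\ind_X(p)
&=\ind_{X\times\bbC^N}(b\cdot p)&&\text{by Lemma~\ref{base}(ii)}\\
&=\ind_{X\times\bbC^N}\bigl(\iota_!(k\cdot\Delta)\bigr)
&&\text{by Proposition~\ref{rotation}}\\
&=\iota_!\bigl(k\cdot\ind_Y(\Delta)\bigr)&&\text{by Lemma~\ref{base}(i), (ii)}\\
&=\iota_!(k\cdot\one)&&\text{by Proposition~\ref{normalization}}\\
&=b\cdot\ind_t(p)&&\text{by \eqref{indt}.}
\end{align*}
The factor $b$ can be cancelled by \eqref{bott}.
\end{proof}

Decomposability was used only to construct $J$. The proof therefore applies to
any Hermitian line bundle over $Y^{[2]}$ with a product \eqref{primitive}, as
considered in \cite{MM}. When $J$ is trivial it proves the theorem of Atiyah
and Singer \cite{AS4} for smooth families over a compact manifold.

\end{document}
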